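\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath,enumitem}
\usepackage[british]{babel}
\usepackage[margin=1in]{geometry}
\usepackage{setspace}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\ora}{\overrightarrow}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}

\title{Immersions of complete digraphs in digraphs of large cycle-degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a simple digraph in which every vertex lies on at least $t^6/6$ arc-disjoint directed cycles contains an immersion of the complete digraph on $t$ vertices. This confirms a conjecture of Bria\'nski, Hatzel, Okrasa and Pilipczuk. In contrast with graphs and Eulerian digraphs, no linear bound is possible: at least $\binom{t-1}{2}$ cycles are needed. The upper bound comes from a theorem about arbitrary digraphs: for every $m$, each digraph has a non-empty weakly $m$-linked set of vertices that can be left and re-entered along only $O(m^3)$ arc-disjoint paths.
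\end{abstract}

\maketitle
\onehalfspacing

\section{Introduction}\label{sec:intro}

Let $\ora{K}_t$ be the digraph on $t$ vertices with one arc from each vertex to each other vertex. A digraph $D$ contains an \emph{immersion} of a digraph $H$ if there are an injection $\phi\colon V(H)\to V(D)$ and pairwise arc-disjoint directed paths in $D$, one from $\phi(u)$ to $\phi(v)$ for each arc $uv$ of $H$. The paths are free to share vertices. This paper is about local conditions, imposed at one vertex at a time, which force an immersion of $\ora{K}_t$.

For undirected graphs, minimum degree is such a condition. DeVos, Dvo\v{r}\'ak, Fox, McDonald, Mohar and Scheide~\cite{DDFMMS} proved that every simple graph of minimum degree at least $200t$ contains an immersion of $K_t$. Only part of this survives in digraphs. Lochet~\cite{Lochet} showed that large minimum out-degree forces an immersion of any given transitive tournament. However, DeVos, McDonald, Mohar and Scheide~\cite{DMMS} constructed simple digraphs with arbitrarily large minimum in- and out-degree and no immersion of $\ora{K}_3$.

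Degree conditions do work when the host digraph has more structure. For simple Eulerian digraphs, minimum out-degree quadratic in $t$ was shown to suffice in~\cite{DMMS}, and Gir\~ao and Letzter~\cite{GL} reduced this to a linear bound. For tournaments, Gir\~ao, Popielarz and Snyder~\cite{GPS} proved that minimum out-degree $(2+o(1))t^2$ forces even a subdivision of $\ora{K}_t$, and Gir\~ao and Hancock~\cite{GH} obtained a linear bound for immersions. One may also replace degrees by a global hypothesis: by Edmonds' branching theorem~\cite{Edmonds}, every $t(t-1)$-arc-strong digraph with at least $t$ vertices contains an immersion of $\ora{K}_t$.

What should take the place of minimum degree in a general digraph? Define the \emph{cycle-degree} of a vertex $v$ to be the largest number of pairwise arc-disjoint directed cycles through $v$. In an Eulerian digraph this is just the out-degree of $v$, and in a $k$-arc-strong digraph with at least two vertices it is at least $k$. The examples of~\cite{DMMS}, on the other hand, have vertices of cycle-degree $1$. Bria\'nski, Hatzel, Okrasa and Pilipczuk~\cite[Conjecture~11.1]{BHOP} conjectured that every simple digraph of sufficiently large minimum cycle-degree contains an immersion of $\ora{K}_t$. In other words, they conjectured that for each $t\ge2$ the following number is finite:
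\[
 c(t)=\min\{K:\text{every simple digraph of minimum cycle-degree at least $K$ immerses }\ora{K}_t\}.
\]
We prove their conjecture with a polynomial bound.

\begin{theorem}\label{thm:main}
For every integer $t\ge 2$,
\[
 \binom{t-1}{2}\le c(t)\le \frac{t^6}{6}.
\]
\end{theorem}

The lower bound shows that the linear behaviour found in graphs, Eulerian digraphs and tournaments does not extend to this setting. We have not been able to determine the exponent. Cycle-degree is sometimes defined using cycles which are disjoint apart from $v$, as in~\cite{NPS}. That parameter is never larger than ours, so the upper bound holds for it too.

We derive the upper bound from a statement which needs no hypothesis on the digraph. A set $X\subset V(D)$ is \emph{weakly $m$-linked in $D$} if for all $x_1,y_1,\ldots,x_m,y_m\in X$, not necessarily distinct, $D$ contains pairwise arc-disjoint paths $P_1,\ldots,P_m$ with $P_r$ running from $x_r$ to $y_r$. An \emph{$X$-ear} is a path or cycle of length at least two that starts and ends in $X$ and has all of its other vertices outside $X$. For example, a strong component is weakly $1$-linked and has no ears. Our second theorem extends this observation to every $m$.

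\begin{theorem}\label{thm:linked}
Let $m\ge1$ be an integer. Every digraph $D$ has a non-empty set $X$ of vertices such that $X$ is weakly $m$-linked in $D$ and $D$ contains at most $m^3/6+m^2$ pairwise arc-disjoint $X$-ears.
\end{theorem}

Our strategy comes from the work of Gir\~ao, Popielarz and Snyder~\cite{GPS}. When they cannot build a subdivision in the current part of a tournament, they pass through a cut of minimum size to a smaller part and repeat. At the end, the minimality of the cuts lets them send the missing paths out through the accumulated cuts and back. In a tournament the return journey is a single arc. In our setting it may be a long path, and the main difficulty is to stop one such path from ruining the cuts on which the later paths depend.

\subsection{Notation and Organization}
Digraphs are finite, non-empty and loopless. They may have parallel arcs unless they are called \emph{simple}; a simple digraph may contain two opposite arcs. All paths and cycles are directed, and a path may consist of a single vertex. If $u$ precedes $v$ on a path $P$, then $uPv$ is the subpath from $u$ to $v$. We write $G-P$ and $G+P$ for the digraphs obtained from $G$ by deleting and by adding the \emph{arcs} of $P$.

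For disjoint sets $S,T\subset V(G)$, let $e_G(S,T)$ be the number of arcs from $S$ to $T$. Let $d^+_G(S)$ and $d^-_G(S)$ be the numbers of arcs leaving and entering $S$. The digraph $G$ is \emph{$k$-arc-strong} if $d_G^+(S)\ge k$ for every non-empty proper subset $S$ of $V(G)$, and \emph{strong} if it is $1$-arc-strong. A set $S$ \emph{splits} a set $T$ if $T\cap S$ and $T\setminus S$ are both non-empty. The symbol $\subset$ allows equality, and $\one[\cdot]$ is the indicator of a statement.

Section~\ref{sec:linked} contains the proof of Theorem~\ref{thm:linked}, preceded by a lemma on removing paths. Both bounds of Theorem~\ref{thm:main} are proved in Section~\ref{sec:immersions}. In Section~\ref{sec:final} we record two further consequences and some open problems.

\section{Weakly linked sets}\label{sec:linked}

In this section we prove Theorem~\ref{thm:linked}. We need two lemmas. The first deals with highly arc-connected digraphs. It is a well-known consequence of Edmonds' theorem~\cite{Edmonds} (see Shiloach~\cite{Shiloach}), which states that if $s$ is a vertex of a digraph and at least $m$ arcs enter every non-empty set avoiding $s$, then there are $m$ arc-disjoint spanning out-arborescences rooted at $s$.

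\begin{lemma}\label{lem:edmonds}
If $H$ is $m$-arc-strong, then $V(H)$ is weakly $m$-linked in $H$.
\end{lemma}
\begin{proof}
Given $x_1,y_1,\ldots,x_m,y_m$, add a new vertex $s$ with $m$ arcs $sx_1,\ldots,sx_m$, and apply Edmonds' theorem. Each of the $m$ arborescences uses exactly one new arc, and the one using $sx_r$ contains a path of $H$ from $x_r$ to $y_r$.
\end{proof}

The second lemma finds a path whose removal does little damage. To state it, we need a way of recording how a set of vertices is attached to the rest of a digraph. By a \emph{rank function} on a finite set $X$ we mean an integer-valued function $a$ on the subsets of $X$ such that
\[
 a(S)\le a(T)\ \text{ whenever } S\subset T,\qquad\text{and}\qquad a(S)+a(T)\ge a(S\cap T)+a(S\cup T)\ \text{ for all }S,T .
\]
Negative values are allowed. It is routine to check that sums of rank functions are rank functions, and that so is $\min\{k,a\}$ for any integer $k$. Given two rank functions $a,b$ on $X$ and a digraph $G$ with vertex set $X$, we put
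\[
 f_G^+(S)=d_G^+(S)+a(S)\qquad\text{and}\qquad f_G^-(S)=d_G^-(S)+b(S).
\]
One should think of $a(S)$ as the number of ways out of $X$ that are available to $S$, and of $b(S)$ as the number of ways in. We write $f^\pm$ when a statement applies to each of $f^+$ and $f^-$.

\begin{fact}\label{fact:uncross}
For all $S,T\subset X$,
\begin{align}
 f_G^\pm(S)+f_G^\pm(T)&\ge f_G^\pm(S\cap T)+f_G^\pm(S\cup T),\label{eq:sub}\\
 f_G^+(S)+f_G^-(T)&\ge f_G^+(S\setminus T)+f_G^-(T\setminus S).\label{eq:cross}
\end{align}
\end{fact}
\begin{proof}
Inequality~\eqref{eq:sub} holds because $d_G^+$, $d_G^-$, $a$ and $b$ are submodular. For~\eqref{eq:cross}, note that an arc which leaves $S\setminus T$ or enters $T\setminus S$ must leave $S$ or enter $T$. An arc which does both of the former runs from $S\setminus T$ to $T\setminus S$, and so does both of the latter. Finally, $a(S)\ge a(S\setminus T)$ and $b(T)\ge b(T\setminus S)$.
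\end{proof}

The next lemma is in the spirit of a theorem of Mader~\cite{Mader}, which says that in a $k$-arc-strong digraph any two vertices are joined by a path whose removal leaves a $(k-1)$-arc-strong digraph. The use of tight sets in its proof goes back to Lov\'asz's proof of Edmonds' theorem~\cite{Lovasz}. For our purposes it is essential that the path stays inside $X$ and that $f^+$ and $f^-$ are protected simultaneously.

\begin{lemma}\label{lem:path}
Let $H$ be a digraph with vertex set $X$, let $a,b$ be rank functions on $X$, let $x,y\in X$, and let $\lambda$ be an integer. Suppose that $H$ contains a path from $x$ to $y$, and that every non-empty $S\subset X$ satisfies
\begin{equation}\label{eq:hyp}
 f_H^+(S)\ge\lambda+\one[y\notin S]\qquad\text{and}\qquad f_H^-(S)\ge\lambda+\one[x\notin S].
\end{equation}
Then $H$ contains a path $P$ from $x$ to $y$ such that $f^\pm_{H-P}(S)\ge\lambda$ for every non-empty $S\subset X$.
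\end{lemma}

\begin{proof}
Subtracting $\lambda$ from $a$ and $b$, we may assume that $\lambda=0$. Call a digraph $G$ on $X$ \emph{out-sound} if $f_G^+(S)\ge0$ for all non-empty $S$, and \emph{in-sound} if $f_G^-(S)\ge0$ for all non-empty $S$. We use induction on $|X|$, the case $|X|=1$ being trivial. It is enough to prove the following.
\begin{itemize}
\item[$(*)$] Under the hypotheses of the lemma, if $H-P$ is out-sound for some path $P$ from $x$ to $y$, then the conclusion of the lemma holds.
\end{itemize}
Indeed, by reversing all arcs, $(*)$ then also holds with `in-sound' in place of `out-sound'. Apply this reversed version with $b$ replaced by the constant function $1$, for which every digraph is in-sound. It yields a path $P$ such that $H-P$ is out-sound, and now $(*)$ applies with the original $b$.

To prove $(*)$, choose a path $P$ from $x$ to $y$ and a vertex $v$ on $P$ such that $H-P$ is out-sound and $G:=H-xPv$ is in-sound. This is possible with $v=x$. Make the choice so that $vPy$ is as short as possible. If $v=y$, we are done. Otherwise let $vz$ be the next arc of $P$. Then $H-xPz$ is not in-sound, so there is a set $T$ with
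\[
 z\in T,\qquad v\notin T,\qquad f_G^-(T)=0 .
\]
The set $T$ meets $xPv$, since otherwise $f^-_G(T)=f^-_H(T)\ge1$ by~\eqref{eq:hyp}. Let $u$ and $w$ be the first and last vertices of $P$ in $T$, and let $p$ be the last vertex of $xPv$ in $T$. Note that $w$ comes after $v$. We shall reroute $P$ between $u$ and $w$.

Form a path $P^*$ from $uPw$ by replacing each $T$-ear contained in $uPp$ with a single new arc from its first vertex to its last. Thus $P^*$ contains every vertex of $P$ in $T$, and $uP^*p$ lies entirely in $T$. Put $H^*=(H-P)+P^*$. Then
\begin{equation}\label{eq:star}
 H^*+wPy=G+uP^*p+pPv .
\end{equation}
None of the paths $wPy$, $uP^*p$ and $pPv$ has an arc entering $T$, so $f^-_{H^*}(T)=0$. We claim that every non-empty $S\subset T$ satisfies
\begin{equation}\label{eq:inner}
 f^+_{H^*}(S)\ge\one[w\notin S]\qquad\text{and}\qquad f^-_{H^*}(S)\ge\one[u\notin S].
\end{equation}
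For the first inequality, we have $f^+_{H^*}(S)\ge f^+_{H-P}(S)\ge0$. Suppose that $w\notin S$. If $S$ meets $P$, then $P^*$ has an arc leaving $S$, which gives the extra $1$. If not, then $f^+_{H-P}(S)=f_H^+(S)\ge1$ by~\eqref{eq:hyp}. For the second inequality, no arc of $wPy$ enters $S$, so~\eqref{eq:star} gives $f^-_{H^*}(S)\ge f^-_G(S)\ge0$. Suppose that $u\notin S$. If $S$ meets $xPv$, then $uP^*p$ has an arc entering $S$, which gives the extra $1$. If not, then $f^-_G(S)=f^-_H(S)\ge1$ by~\eqref{eq:hyp}. This proves~\eqref{eq:inner}.

Moreover, $H^*[T]$ contains a path from $u$ to $w$. For let $S$ be the set of vertices of $T$ that cannot be reached from $u$ in $H^*[T]$. Every arc entering $S$ also enters $T$, so $f^-_{H^*}(S)\le f^-_{H^*}(T)=0$, and~\eqref{eq:inner} forces $S=\varnothing$.

As $|T|<|X|$, we may apply the induction hypothesis to $H^*[T]$, with the rank functions
\[
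 S\mapsto a(S)+e_{H^*}(S,X\setminus T)\qquad\text{and}\qquad S\mapsto b(S)+e_{H^*}(X\setminus T,S).
\]
We obtain a path $Q$ from $u$ to $w$ in $H^*[T]$ such that $G_1:=H^*-Q$ satisfies $f^\pm_{G_1}(S)\ge0$ for every non-empty $S\subset T$. Let $G_2=G_1+wPy$. Observe that $f^-_{G_1}(T)=f^-_{G_2}(T)=0$.

We next show that $G_1$ is out-sound and $G_2$ is in-sound. The required inequalities are known for subsets of $T$. If a non-empty set $S$ does not split $T$, then no arc of $Q$ leaves or enters $S$. Hence $f^+_{G_1}(S)\ge f^+_{H-P}(S)\ge0$, and $f^-_{G_2}(S)\ge f^-_G(S)\ge0$ by~\eqref{eq:star}. For any other non-empty $S$, the sets $S\cap T$, $S\setminus T$ and $T\setminus S$ are non-empty. By Fact~\ref{fact:uncross} and the cases already treated,
\begin{align*}
 f^+_{G_1}(S)&\ge f^+_{G_1}(S\setminus T)+f^-_{G_1}(T\setminus S)-f^-_{G_1}(T)\ge0,\\
 f^-_{G_2}(S)&\ge f^-_{G_2}(S\cap T)+f^-_{G_2}(S\cup T)-f^-_{G_2}(T)\ge0 .
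\end{align*}

Finally, replace each new arc of $Q$ by the ear it stands for, and attach $xPu$ and $wPy$ at the two ends. These ears and subpaths meet $T$ only in their ends and are disjoint outside $T$, so the result is a path $P'$ of $H$ from $x$ to $y$. The digraphs $G_1$ and $G_2$ arise from $H-P'$ and $H-xP'w$, respectively, by replacing the unused ears with single arcs. Replacing a path by an arc between its ends cannot increase the number of arcs leaving or entering any set. Therefore $H-P'$ is out-sound and $H-xP'w$ is in-sound. But $wP'y$ is shorter than $vPy$, contrary to the choice of $P$ and $v$.
\end{proof}

Here is an outline of the proof of Theorem~\ref{thm:linked}. We build a nested sequence $X_0\supset X_1\supset\cdots$ by repeatedly passing through a smallest cut, where the size of a cut takes into account the ears accumulated so far. If we reach an $m$-arc-strong piece, then Lemma~\ref{lem:edmonds} finishes the proof. Otherwise the sequence is long, and we link pairs in its last set by working outwards. Each path is supplied by Lemma~\ref{lem:path} inside one of the sets $X_i$. Removing it may destroy the strong connectivity of that set, but the minimality of the cuts ensures that some slightly larger set of the sequence is still strong. The next path is found there.

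\begin{proof}[Proof of Theorem~\ref{thm:linked}]
For $m=1$ any strong component will do, so let $m\ge2$. Put
\[
 L=\sum_{r=1}^{m-1}\left(\binom{r+1}{2}+m-2\right)=\binom{m+1}{3}+(m-1)(m-2).
\]
We shall construct non-empty sets $X_0\supset X_1\supset\cdots$, integers $0=k_0<k_1<\cdots$, and rank functions $a_i,b_i$ on $X_i$. For a spanning subdigraph $G$ of $D$ and $S\subset X_i$, write
\[
 f^+_{i,G}(S)=e_G(S,X_i\setminus S)+a_i(S)\qquad\text{and}\qquad f^-_{i,G}(S)=e_G(X_i\setminus S,S)+b_i(S).
\]
We drop the subscript $G$ when $G=D$. The construction will maintain the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $a_i(X_i)=b_i(X_i)=k_i$.
\item\label{P2} $f_i^\pm(S)>k_i$ for every non-empty proper subset $S$ of $X_i$.
\item\label{P3} For every $S\subset X_i$ and every family of arc-disjoint $X_i$-ears in $D$, at most $a_i(S)$ of the ears start in $S$, and at most $b_i(S)$ of them end in $S$.
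\end{enumerate}
Note that \ref{P1} and \ref{P2} imply that $D[X_i]$ is strong.

Let $X_0$ be the vertex set of a strong component of $D$, and let $a_0=b_0=0$. Suppose that stage $i$ has been defined. If $D[X_i]$ is $m$-arc-strong (in particular, if $|X_i|=1$), or if $k_i\ge L$, we stop. Otherwise let $k_{i+1}$ be the least value taken by $f_i^+$ or $f_i^-$ on a non-empty proper subset of $X_i$, and let $X_{i+1}$ be an inclusion-minimal such subset on which this value is attained. Some non-empty proper subset of $X_i$ sends fewer than $m$ arcs to the rest of $X_i$, so
\begin{equation}\label{eq:jump}
 1\le k_{i+1}-k_i\le m-1 .
\end{equation}
Put $U=X_i\setminus X_{i+1}$. If $f_i^+(X_{i+1})=k_{i+1}$, we call this an \emph{out-step}, and for $S\subset X_{i+1}$ we define
\[
 a_{i+1}(S)=a_i(S)+e_D(S,U)\qquad\text{and}\qquad b_{i+1}(S)=\min\{k_{i+1},\,b_i(S)+e_D(U,S)\}.
\]
Otherwise $f_i^-(X_{i+1})=k_{i+1}$, and we make an \emph{in-step}: the definitions are the same, except that $a_{i+1}$ is truncated at $k_{i+1}$ instead of $b_{i+1}$.

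By symmetry, we need only check the three properties after an out-step. Property \ref{P1} holds since $f_i^-(X_{i+1})\ge k_{i+1}=f_i^+(X_{i+1})$. Let $S$ be a non-empty proper subset of $X_{i+1}$. By minimality, $f_i^\pm(S)>k_{i+1}$. Thus $f^+_{i+1}(S)=f^+_i(S)>k_{i+1}$, which already shows that $D[X_{i+1}]$ is strong. It follows that
\[
 f^-_{i+1}(S)=\min\{k_{i+1}+e_D(X_{i+1}\setminus S,S),\,f_i^-(S)\}>k_{i+1},
\]
and so \ref{P2} holds. For \ref{P3}, an $X_{i+1}$-ear starting in $S$ begins either with an arc from $S$ to $U$ or with an $X_i$-ear starting in $S$. This gives the bound $a_{i+1}(S)$. In particular, there are at most $k_{i+1}$ ears in the family. Looking at the ends of the ears in the same way now gives the bound $b_{i+1}(S)$.

Let $n$ be the stage at which we stop, and put $X=X_n$. By \ref{P1}, \ref{P3} and~\eqref{eq:jump}, the number of arc-disjoint $X$-ears is at most
\[
 k_n\le L+m-2=\binom{m+1}{3}+m(m-2)\le \frac{m^3}{6}+m^2 .
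\]
It remains to show that $X$ is weakly $m$-linked. By Lemma~\ref{lem:edmonds}, we may assume that $k_n\ge L$.

We first examine how damage done inside $X_{i+1}$ is felt in $X_i$. Given a spanning subdigraph $G$ of $D$ and a set $T$ that splits $X_i$, define the two \emph{deficits}
\[
 \alpha_i=k_i-f^+_{i,G}(X_i\cap T)\qquad\text{and}\qquad\beta_i=k_i-f^-_{i,G}(X_i\setminus T).
\]

\begin{claim}\label{claim:step}
Let $i<n$, and let $G$ be obtained from $D$ by deleting some arcs of $D[X_{i+1}]$. Let $T$ split $X_i$, and put $\epsilon=k_{i+1}-k_i$. If $T$ does not split $X_{i+1}$, then $\alpha_i,\beta_i<0$. If $T$ splits $X_{i+1}$, then one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\alpha_i\le\alpha_{i+1}$ and $\beta_i\le\beta_{i+1}-\epsilon$;
\item $\alpha_i\le\alpha_{i+1}-\epsilon$ and $\beta_i\le\beta_{i+1}$;
\item $\max\{\alpha_i,\beta_i\}\le\max\{\alpha_{i+1},\beta_{i+1}\}-\epsilon$.
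\end{enumerate}
\end{claim}
\begin{proof}
We may assume that $T\subset X_i$. Write $W=X_i\setminus T$, $S=X_{i+1}$ and $f^\pm=f^\pm_{i,G}$. If a non-empty proper subset of $X_i$ does not split $S$, then no deleted arc leaves or enters it, so $f^+$ and $f^-$ are at least $k_{i+1}$ on it. This gives the first assertion.

Now let $T$ split $S$. Reversing all arcs and exchanging $T$ with $W$ turns in-steps into out-steps and swaps the two deficits. So we may assume that $S$ was produced by an out-step. Then $f^+(S)=k_{i+1}$ and $f^+(T\cap S)=k_{i+1}-\alpha_{i+1}$, and~\eqref{eq:sub} gives
\begin{equation}\label{eq:lift}
 f^+(T)\ge f^+(T\cup S)-\alpha_{i+1}.
\end{equation}

Suppose first that $W\subset S$. Then $T\cup S=X_i$, so~\eqref{eq:lift} says that $\alpha_i\le\alpha_{i+1}$. Also $f^-(W)\ge f^-_{i+1,G}(W)=k_{i+1}-\beta_{i+1}$, that is, $\beta_i\le\beta_{i+1}-\epsilon$. Thus (i) holds.

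Otherwise $T\cup S$ and $W\setminus S$ are non-empty proper subsets of $X_i$ which do not split $S$. Now~\eqref{eq:lift} gives $f^+(T)\ge k_{i+1}-\alpha_{i+1}$. Since $S\setminus W=T\cap S$, inequality~\eqref{eq:cross} gives
\[
 f^-(W)\ge f^+(T\cap S)+f^-(W\setminus S)-f^+(S)\ge k_{i+1}-\alpha_{i+1}.
\]
Hence $\alpha_i,\beta_i\le\alpha_{i+1}-\epsilon$, and (iii) holds.
\end{proof}

Iterating this, we find that damage does not grow as we move outwards, and that strong connectivity eventually returns.

\begin{claim}\label{claim:recover}
Let $i\le\ell\le n$ and let $\delta\ge0$ be an integer. Suppose that $G$ is obtained from $D$ by deleting some arcs of $D[X_\ell]$, and that $f^\pm_{\ell,G}(S)\ge k_\ell-\delta$ for every non-empty $S\subset X_\ell$. Then $f^\pm_{i,G}(S)\ge k_i-\delta$ for every non-empty $S\subset X_i$. If moreover $k_\ell-k_i\ge\binom{\delta+2}{2}$, then $G[X_i]$ is strong.
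\end{claim}
\begin{proof}
For $S=X_i$ the first assertion follows from \ref{P1}. For proper subsets it says that all deficits at stage $i$ are at most $\delta$, and this follows from Claim~\ref{claim:step} by downward induction on $i$.

For the second assertion, suppose that $T$ is a non-empty proper subset of $X_i$ with $e_G(T,X_i\setminus T)=0$. If $i\le h\le\ell$ and $T$ splits $X_h$, then
\[
 \alpha_h=k_h-a_h(X_h\cap T)\ge0\qquad\text{and}\qquad\beta_h=k_h-b_h(X_h\setminus T)\ge0 .
\]
If also $h<\ell$, then Claim~\ref{claim:step} shows that $T$ splits $X_{h+1}$. Hence $T$ splits all of $X_i,\ldots,X_\ell$, and all the corresponding deficits are non-negative.

For integers $\alpha,\beta\ge0$, put
\[
 \Phi(\alpha,\beta)=\binom{\max\{\alpha,\beta\}+1}{2}+\min\{\alpha,\beta\}.
\]
Raising either argument by $1$ raises $\Phi$ by at least $1$, and $\Phi(M,M)=\Phi(M+1,0)-1$. We deduce that
\begin{equation}\label{eq:phi}
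 \Phi(\alpha_h,\beta_h)\le\Phi(\alpha_{h+1},\beta_{h+1})-(k_{h+1}-k_h)\qquad(i\le h<\ell).
\end{equation}
Indeed, this is immediate in cases (i) and (ii) of Claim~\ref{claim:step}. In case (iii), with $M=\max\{\alpha_{h+1},\beta_{h+1}\}$ and $\epsilon=k_{h+1}-k_h$, we have
\[
 \Phi(\alpha_h,\beta_h)\le\Phi(M-\epsilon,M-\epsilon)=\Phi(M-\epsilon+1,0)-1\le\Phi(M,0)-\epsilon\le\Phi(\alpha_{h+1},\beta_{h+1})-\epsilon .
\]
Summing~\eqref{eq:phi} over $h$ yields
\[
 k_\ell-k_i\le\Phi(\alpha_\ell,\beta_\ell)\le\Phi(\delta,\delta)=\binom{\delta+2}{2}-1,
\]
a contradiction.
\end{proof}

We now choose the stages at which the paths will be found. Let $i_1=n$, and for $1\le r<m$ let $i_{r+1}$ be the largest index such that
\begin{equation}\label{eq:window}
 k_{i_r}-k_{i_{r+1}}\ge\binom{r+1}{2}.
\end{equation}
By~\eqref{eq:jump} and maximality, the left-hand side is at most $\binom{r+1}{2}+m-2$. Since $k_n\ge L$ and $k_0=0$, the definition of $L$ shows that all of these indices exist.

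Let $x_1,y_1,\ldots,x_m,y_m\in X$. We construct arc-disjoint paths $P_1,\ldots,P_m$, where $P_r$ runs from $x_r$ to $y_r$ in $D[X_{i_r}]$, such that $G_r:=D-P_1-\cdots-P_r$ satisfies
\begin{equation}\label{eq:invariant}
 f^\pm_{i_r,G_r}(S)\ge k_{i_r}-(r-1)\qquad\text{for every non-empty }S\subset X_{i_r}.
\end{equation}
By \ref{P1} and \ref{P2}, Lemma~\ref{lem:path} applies to the strong digraph $D[X_n]$ with the rank functions $a_n,b_n$ and $\lambda=k_n$. This gives $P_1$.

Suppose that $P_1,\ldots,P_r$ have been found for some $r<m$. They all lie in $D[X_{i_r}]$. Put $i=i_{r+1}$, and apply Claim~\ref{claim:recover} to $G_r$ with $\ell=i_r$ and $\delta=r-1$. By~\eqref{eq:window} and~\eqref{eq:invariant}, the digraph $G_r[X_i]$ is strong, and $f^\pm_{i,G_r}(S)\ge k_i-r+1$ for every non-empty $S\subset X_i$. Lemma~\ref{lem:path}, applied to $G_r[X_i]$ with the rank functions $a_i,b_i$ and $\lambda=k_i-r$, therefore provides a path $P_{r+1}$ from $x_{r+1}$ to $y_{r+1}$ for which~\eqref{eq:invariant} holds with $r+1$ in place of $r$. After $m$ rounds all the pairs are linked, and the proof is complete.
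\end{proof}

\section{Immersions of complete directed graphs}\label{sec:immersions}

We now prove Theorem~\ref{thm:main}. The upper bound is a special case of the following result.

\begin{theorem}\label{thm:general}
Let $H$ be a digraph with $t$ vertices and $m\ge1$ arcs. Every simple digraph $D$ of minimum cycle-degree at least $\lfloor m^3/6+m^2\rfloor+t-1$ contains an immersion of $H$.
\end{theorem}
\begin{proof}
Let $X$ be given by Theorem~\ref{thm:linked}, and let $v\in X$. Take a largest family of arc-disjoint cycles through $v$. Each cycle that leaves $X$ contains an $X$-ear, so at least $t-1$ of the cycles lie in $D[X]$. As $D$ is simple, they pass through distinct out-neighbours of $v$, and hence $|X|\ge t$. Since $X$ is weakly $m$-linked, any injection of $V(H)$ into $X$ extends to an immersion.
\end{proof}

For the lower bound we start from a tree with backward arcs, of the kind used in~\cite{DMMS}, and join it to its reverse. The latter device for making in-degrees large also appears in~\cite{ACHLMT}.

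\begin{proposition}\label{prop:lower}
If $1\le K<\binom{t-1}{2}$, then there is a simple $K$-arc-strong digraph with minimum cycle-degree at least $K$ and no immersion of $\ora{K}_t$.
\end{proposition}
\begin{proof}
Take a complete $K$-ary tree of depth $K$ with root $r_B$. Let $B$ be the digraph on its vertices with an arc from each vertex to each of its children and to each of its proper ancestors. Let $A$ be a disjoint copy of $B$ with all arcs reversed, and call its root $r_A$. Form $D$ by adding all arcs from $A$ to $B$, together with the set $F$ of the $K$ arcs from the children of $r_B$ to $r_A$.

Write $u\Rightarrow v$ if $u=v$ or $D$ contains $K$ arc-disjoint paths from $u$ to $v$. By Menger's theorem this relation is transitive. Every $v\in V(B)$ satisfies $v\Rightarrow r_B$: a leaf reaches $r_B$ through its $K$ proper ancestors, and any other vertex $v\ne r_B$ reaches it through its $K$ children. Every $u\in V(A)$ also satisfies $u\Rightarrow r_B$, by paths of length two through $B$. Symmetrically, $r_A\Rightarrow v$ for every vertex $v$ of $D$. The arcs of $F$ give $r_B\Rightarrow r_A$, so $D$ is $K$-arc-strong.

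Next, fix a vertex $v$, and suppose that deleting some set of arcs destroys all cycles through $v$. Let $I$ be the set of vertices that can still reach $v$, including $v$ itself. If $I=\{v\}$, then all arcs entering $v$ were deleted. Otherwise all arcs entering $I\setminus\{v\}$ were deleted. In both cases at least $K$ arcs were deleted, so $v$ has cycle-degree at least $K$ by Menger's theorem.

We claim that for every non-empty $Z\subset V(D)$, a family of arc-disjoint paths in $D-F$ can join at most $\binom{|Z|}{2}+|Z|-1$ ordered pairs of distinct vertices of $Z$. This is clear for $|Z|=1$. For $|Z|\ge2$, it suffices to partition $Z$ into non-empty sets $Z_1,Z_2$ so that at most one path of the family runs from $Z_2$ to $Z_1$. Induction then bounds the number of pairs by
\[
 \binom{|Z_1|}{2}+|Z_1|-1+\binom{|Z_2|}{2}+|Z_2|-1+|Z_1||Z_2|+1=\binom{|Z|}{2}+|Z|-1 .
\]
If $Z$ meets both $A$ and $B$, take $Z_1=Z\cap V(A)$. If $Z\subset V(B)$, then the paths stay in $B$. In this case the lowest common ancestor of $Z$ has a child whose subtree contains a non-empty proper subset $Z_1$ of $Z$, and only one arc of $B$ enters that subtree. The case $Z\subset V(A)$ is symmetric. This proves the claim.

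In an immersion of $\ora{K}_t$, at most $K$ of the $t(t-1)$ paths use an arc of $F$. The claim would then give $t(t-1)\le K+\binom t2+t-1$, that is, $K\ge\binom{t-1}{2}$. So there is no such immersion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is trivial for $t\le3$, and follows from Proposition~\ref{prop:lower} for $t\ge4$. For the upper bound, apply Theorem~\ref{thm:general} with $m=t(t-1)$. Since $t\ge2$,
\[
 t^6-m^3\ge3t^4(t-1)\ge6(t-1)\bigl(t^2(t-1)+1\bigr)=6m^2+6(t-1),
\]
and so $m^3/6+m^2+t-1\le t^6/6$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:final}

Theorem~\ref{thm:linked} also gives structural information when parallel arcs are present. A weakly $t(t-1)$-linked set with at least $t$ vertices yields an immersion of $\ora{K}_t$. Hence every digraph with no immersion of $\ora{K}_t$ has a non-empty set $X$ of fewer than $t$ vertices with at most $t^6/6$ arc-disjoint $X$-ears.

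Lemma~\ref{lem:path} may be useful elsewhere. For instance, it shows that the path in Mader's theorem~\cite{Mader} can be made to avoid a given vertex whenever some path does.

\begin{proposition}
Let $D$ be a $k$-arc-strong digraph, and let $x,y,r$ be distinct vertices. If some path from $x$ to $y$ avoids $r$, then there is such a path $P$ for which $D-P$ is $(k-1)$-arc-strong.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:path} to the subdigraph induced by $V(D)\setminus\{r\}$, with $a(S)=e_D(S,\{r\})$, $b(S)=e_D(\{r\},S)$ and $\lambda=k-1$.
\end{proof}

The main problem left open is the order of $c(t)$. Lemma~\ref{lem:edmonds} and Proposition~\ref{prop:lower} show that the arc-connectivity needed to force an immersion of $\ora{K}_t$ in a simple digraph is $\Theta(t^2)$, and it is tempting to believe that cycle-degree behaves in the same way. In our proof, the loss comes from the quadratic recovery time in Claim~\ref{claim:recover}, which is paid once for each path.

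\begin{question}
Can $m^3/6+m^2$ be replaced by $O(m)$ in Theorem~\ref{thm:linked}? In particular, is $c(t)=\Theta(t^2)$?
\end{question}

Finally, our paths may share vertices, including the images of the vertices of $\ora{K}_t$, and the method gives no control over this. The natural analogue of Theorem~\ref{thm:main} for subdivisions is the following.

\begin{question}
Is there a function $g$ such that every digraph in which each vertex $v$ lies on $g(t)$ cycles, pairwise disjoint apart from $v$, contains a subdivision of $\ora{K}_t$?
\end{question}

A positive answer would show that large vertex-connectivity forces a subdivision of any fixed digraph, which is a problem recorded in~\cite{ACHLMT}.

\begin{thebibliography}{99}

\bibitem{ACHLMT}
P.~Aboulker, N.~Cohen, F.~Havet, W.~Lochet, P.~F.~S. Moura and S.~Thomass\'e, \emph{Subdivisions in digraphs of large out-degree or large dichromatic number}, Electron. J. Combin. \textbf{26} (2019), P3.19.

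\bibitem{BHOP}
M.~Bria\'nski, M.~Hatzel, K.~Okrasa and M.~Pilipczuk, \emph{Potatoes and onions}, arXiv:2610.20391 (2026).

\bibitem{DDFMMS}
M.~DeVos, Z.~Dvo\v{r}\'ak, J.~Fox, J.~McDonald, B.~Mohar and D.~Scheide, \emph{A minimum degree condition forcing complete graph immersion}, Combinatorica \textbf{34} (2014), 279--298.

\bibitem{DMMS}
M.~DeVos, J.~McDonald, B.~Mohar and D.~Scheide, \emph{Immersing complete digraphs}, European J. Combin. \textbf{33} (2012), 1294--1302.

\bibitem{Edmonds}
J.~Edmonds, \emph{Edge-disjoint branchings}, Combinatorial Algorithms (R.~Rustin, ed.), Algorithmics Press, New York, 1973, 91--96.

\bibitem{GH}
A.~Gir\~ao and R.~Hancock, \emph{Immersions of directed graphs in tournaments}, Random Structures Algorithms (2025).

\bibitem{GL}
A.~Gir\~ao and S.~Letzter, \emph{Immersion of complete digraphs in Eulerian digraphs}, Israel J. Math. (2024).

\bibitem{GPS}
A.~Gir\~ao, K.~Popielarz and R.~Snyder, \emph{Subdivisions of digraphs in tournaments}, arXiv:1908.03733 (2019).

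\bibitem{Lochet}
W.~Lochet, \emph{Immersion of transitive tournaments in digraphs with large minimum outdegree}, J. Combin. Theory Ser. B \textbf{134} (2019), 350--353.

\bibitem{Lovasz}
L.~Lov\'asz, \emph{On two minimax theorems in graph}, J. Combin. Theory Ser. B \textbf{21} (1976), 96--103.

\bibitem{Mader}
W.~Mader, \emph{On a property of $n$-edge-connected digraphs}, Combinatorica \textbf{1} (1981), 385--386.

\bibitem{NPS}
N.~Nisse, L.~Picasarri-Arrieta and I.~Sau, \emph{Redicolouring digraphs: directed treewidth and cycle-degeneracy}, Discrete Appl. Math. (2024).

\bibitem{Shiloach}
Y.~Shiloach, \emph{Edge-disjoint branching in directed multigraphs}, Inform. Process. Lett. \textbf{8} (1979), 24--27.

\end{thebibliography}

\end{document}
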